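\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\bR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\begin{center}
{\Large\bf The Averaged Null Energy Condition\\[6pt]
for General Quantum Field Theories\\[8pt] in Curved Spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\small {\bf Abstract.} We prove the averaged null energy condition
along the generators of achronal non-expanding horizons in four-dimensional
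spacetimes, for general quantum field theories having an operator product
expansion and a scalar field of dimension below $10/3$. In a null complete
background obeying the null convergence condition, every complete achronal
null geodesic is such a generator. We assume positivity, locality and a
short-distance expansion whose leading spin-two term is the energy-momentum
tensor. The expansion has to be uniform in a tube around the geodesic,
curvature and expectation values have to decay along the tube, and the
exterior must offer no causal shortcuts. No field equation, spacetime symmetry
or vacuum state is used. If the tube is flat, the result holds in every
dimension $d\ge3$, given a scalar field of dimension below $d/2+2$.}

\section{Introduction}

The averaged null energy condition (ANEC) asks that
\begin{equation}\label{anec}
\int_{-\infty}^{\infty}\langle T_{\mu\nu}\rangle\,\ell^\mu\ell^\nu\,du\ \ge\ 0
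\end{equation}
along a complete null geodesic with affine parameter $u$ and tangent $\ell$.
Quantum fields violate the pointwise null energy condition \cite{EGJ}, and
averaged conditions can take its place in singularity theorems
\cite{Tip,Borde} and in topological censorship \cite{FSW}. For these purposes
one needs \eqref{anec} in curved spacetime, for interacting matter, and in
states which need not be excitations of any vacuum.

The condition cannot hold on all geodesics. The Casimir energy on a cylinder
violates it \cite{Klin}, and in four dimensions curvature terms can violate it
even on achronal geodesics \cite{Vis,UO}. Graham and Olum \cite{GO} conjectured
that it holds on the complete achronal null geodesics of self-consistent
solutions of semiclassical gravity. We are concerned with the version of their
conjecture for test fields. It says that \eqref{anec} holds on complete
achronal null geodesics of a background obeying the null convergence condition,
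$\Ric(X,X)\ge0$ for all null $X$. We first recall what is known; a recent
survey is \cite{Fliss}.

For free scalar fields, ANEC was established in Minkowski spacetime in
\cite{Klin,WY}, and in \cite{WY} also for the massless field on curved
two-dimensional spacetimes. Fewster, Olum and Pfenning \cite{FOP} treated
geodesics surrounded by a flat tube. Kontou and Olum \cite{KO} allowed
curvature in the tube, subject to the null convergence condition, using a
quantum inequality computed to first order in the curvature.

For general theories, Verch \cite{Verch} derived ANEC in two-dimensional
Minkowski spacetime from the spectrum condition and the conservation of
$T_{\mu\nu}$. He left open the cases of higher dimension and of curved
spacetime. He also asked how ANEC is related to local conditions on states,
such as the microlocal spectrum condition \cite{BFK}.

In higher-dimensional Minkowski spacetime there are two arguments for
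interacting theories at the level of rigour of theoretical physics. One uses
deformed modular Hamiltonians \cite{FLPW}. The other uses causality and the
light-cone operator product expansion \cite{HKT}. Rosso \cite{Rosso} obtained
such results for (anti-)de Sitter spacetimes and near-horizon geometries. All
of these rest on a vacuum state and its symmetries. An argument of Wall
\cite{Wall10} applies to more general backgrounds, but assumes the generalized
second law.

In the present work we derive ANEC for general theories, in spacetimes without
symmetry, from local conditions imposed uniformly along the geodesic. The idea
is to study the linear response of a scalar field to a source with large
momentum $k$ transverse to a null hypersurface. Positivity of the state and
causality fix the sign of the second moment of the response function in the
direction across the hypersurface. For large $k$ this moment is computed by the
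short-distance expansion. Many of its terms are larger than the one containing
$T_{\mu\nu}$. They all disappear when the source is spread over a length
slightly above $k^2$ and a thickness slightly above $k^{-2}$.

The sign rule is a local form of the sum rules of deep inelastic scattering
\cite{Nacht}. Komargodski, Kulaxizi, Parnachev and Zhiboedov \cite{KKPZ} applied
these to energy positivity, for momentum eigenstates in flat spacetime and
under an assumption on the Regge limit. Their work and \cite{HKT} are the
closest antecedents of our method. Here the necessary high-energy bound is
proved. Discarding a positive part of a two-point function is the basic device
of quantum energy inequalities \cite{Few}, and it was combined with operator
product expansions by Bostelmann and Fewster \cite{BF}. We also use Penrose's
scaling \cite{Pen}, and a counting of boost weights like that in
\cite{Wall15}.

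The assumptions are listed in Section 2.1 and discussed in Section 2.2. The
main theorem is proved in Section 2.3. Section 3 treats flat tubes in any
dimension, and Section 4 says what remains open.

\section{ANEC in quantum field theory on four-dimensional curved spacetime}

\subsection{Assumptions}

{\it Notation.} $(\cM,g)$ is a time-oriented four-dimensional spacetime of
signature $(-,+,+,+)$. A {\it tube} is an open set $U\subset\cM$ with
coordinates $(u,v,y^1,y^2)$ ranging over $\bR\times(-v_0,v_0)\times Y$, where
$Y$ is a disc. We put $\cN=\{v=0\}$ and $t=u+v$. For $x,x'\in U$ the coordinate
difference is $z=x-x'$, with components $z^u$, $z^v$, $z^y=(z^1,z^2)$, and
$z^t=z^u+z^v$. The symbol $\iint$ denotes integration over $x$ and $x'$ with
the metric volume element.

A function on $U$ is {\it dominated} if its modulus is at most a bounded
integrable function of $u$ alone. The {\it weight} of a partial derivative of a
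covariant tensor component is the number of $u$'s minus the number of $v$'s
among its indices and derivatives. The letters $c,C$ stand for positive
constants.

The first two assumptions concern the spacetime.
\begin{itemize}
\item[(i)] On $U$ the inverse metric is
\begin{equation}\label{metric}
g^{-1}=-2n\,\pa_u\pa_v+h\,\pa_v^2+2b^A\,\pa_v\pa_A+\gamma^{AB}\pa_A\pa_B ,
\end{equation}
with $\pa_v$ future-directed, $n\ge c$ and $\gamma\ge c$. The coefficients are
bounded together with all their derivatives, and every derivative containing
$\pa_u$ is dominated. Moreover $b=O(v^2)$, $h=O(v^4)$, and on $\cN$ one has
$n=1$ and $\pa_u\gamma=0$ \quad (non-expanding horizon).
\item[(ii)] There is a constant $C_*$ such that for all $x,x'\in U$ with
$x\in J^+(x')$,
\begin{equation}\label{causal}
|z|\le C_*z^t,\qquad
|z^y|^2\le C_*z^t\bigl(z^v+C_*(|v|+|v'|)^4z^t\bigr)
\end{equation}
(no shortcuts).
\end{itemize}
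By (i), $\cN$ is a null hypersurface whose generators $y={\rm const}$ are
complete, with affine parameter $u$. Let $\sigma$ be the positive square root
of the matrix $(\gamma^{AB})$. We use the null frame
\begin{equation}\label{frame}
E_u=n\pa_u-\tfrac12\bigl(h-|\sigma^{-1}b|^2\bigr)\pa_v,\quad E_v=\pa_v,\quad
E_A=\sigma_{AB}\pa_B+(\sigma^{-1}b)_A\pa_v ,
\end{equation}
in which $g^{-1}=-2E_uE_v+\sum_AE_AE_A$. Tangent vectors $\xi$ and covectors
$q$ are identified with their frame components. The Fourier transform is
$\widehat D(q)=\int\e^{iq(\xi)}D(\xi)\,d^4\xi$, and the forward momentum cone
is
$$\Gamma=\{q:\ q_u,q_v\ge0,\ \ 2q_uq_v\ge q_1^2+q_2^2\}.$$

The remaining assumptions concern a hermitian scalar field $\psi$ and a state
$\langle\,\cdot\,\rangle$.
\begin{itemize}
\item[(iii)] $W(x,x')=\langle\psi(x)\psi(x')\rangle$ is a distribution of
positive type on $U\times U$. There is a real distribution $R$, supported in
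the closure of $\{x\in J^+(x')\}$, such that
$$R(x,x')-R(x',x)=i\bigl(W(x,x')-W(x',x)\bigr)$$
(positivity and locality).
\item[(iv)] There are numbers $\Delta,m,\rho_0>0$ and symmetric traceless tensor
fields $O_a$, of rank $j_a$ and dimension $d_a\ge0$, finitely many below any
given dimension, with the following property. For $D=W$ and $D=R$ there are
Lorentz covariant tempered distributions $D_a$ on $\bR^4$ such that, for every
$N\ge0$,
\begin{equation}\label{ope}
D(\exp_{x'}\xi,x')=\sum_{d_a<N}D_a(\xi)\cdot\langle O_a(x')\rangle+D^{(N)}(x',\xi).
\end{equation}
The remainder is a distribution in $\xi$ depending continuously on $x'$. If
$\phi$ is a test function supported in $|\xi|\le\rho\le\rho_0$, and
$\|\phi\|_\rho=\max_{|\alpha|\le m}\rho^{|\alpha|}\sup|\pa^\alpha\phi|$, then
for every $\delta>0$
\begin{equation}\label{scal}
\begin{split}
|D_a(\phi)|&\le C\rho^{4-2\Delta+d_a-\delta}\|\phi\|_\rho,\\
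|D^{(N)}(x',\phi)|&\le C\rho^{4-2\Delta+N-\delta}\|\phi\|_\rho .
\end{split}
\end{equation}
The constants may depend on $a,N,\delta$, but are uniform in $x'$ on every
thinner tube. $R_a$ is supported in the closed forward light cone, and
$\widehat W_a$ in $\Gamma$ \quad (operator product expansion).
\item[(v)] Each $O_a$ is obtained, by contractions and projection on the
symmetric traceless part, from a product of factors $\nabla^i{\rm Riem}$ and at
most one factor $\nabla^iB$, where $B$ is one of a list of {\it basic} tensor
fields. Dimensions add, with $\dim\nabla=1$ and $\dim{\rm Riem}=2$. If $j(B)$ is
the largest weight of a component of $B$, then
$$\dim B\ge j(B)+1,\qquad\text{and}\qquad \dim B\ge j(B)+2\ \text{ if }\ j(B)\ge2$$
(unitarity bounds).
\end{itemize}
In particular $d_a\ge j_a$. As recalled in Lemma \ref{symbol}, for spacelike $q$
one has
\begin{equation}\label{ra}
\widehat R_a(q)\cdot O=r_a(q^2)\,O(q^\sharp,\dots,q^\sharp)
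\end{equation}
with a scalar function $r_a$. Call $O_a$ {\it critical} if it has rank 2 and
dimension 4 and is formed from a basic field without derivatives or curvature.
\begin{itemize}
\item[(vi)] The traceless part of $T_{\mu\nu}$ is a basic field and one of the
critical $O_a$. Its coefficient is
$$r_T(Q^2)=Q^{2\Delta-10}\,\ell_T(Q),$$
where $\ell_T$ is positive for large $Q$ and slowly varying:
$\ell_T(cQ)/\ell_T(Q)\to1$ for each $c>0$. All other critical fields have
$r_a=o(r_T)$ as $Q\to\infty$ \quad (the leading spin-two field is $T_{\mu\nu}$).
\item[(vii)] For each basic field, the components of $\langle B\rangle$ are
smooth and bounded on $U$ together with all their derivatives. Those components
and derivatives which have positive weight are dominated \quad (decay along
the tube).
\end{itemize}

\subsection{Comments and some implications}

In (iii), $R$ is the retarded commutator, or linear response function, of
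$\psi$. Nothing is assumed about the theory outside $U$. Since only $W$ and $R$
enter, they may also be sums over finitely many fields $\psi$, which is useful
for theories with decoupled sectors.

An expansion of the form \eqref{ope} holds to all orders of perturbation theory
in curved spacetime \cite{Hol}, and Hollands and Wald \cite{HW} have proposed
the operator product expansion as an axiom. Condition (iv) asks for somewhat
more than the usual statement about scaling degrees. The expansion is to hold
for $R$ as well as for $W$, the order $m$ is not to grow with $N$, and the
constants are to be uniform along the tube. The number $\Delta$ is the dimension
of $\psi$. Masses are contained in the coefficients $D_a$, and $\delta$ leaves
room for logarithms. The support property of $\widehat W_a$ is our only spectrum
condition.

The energy-momentum tensor enters through (vi), which is a condition on the
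flat-space coefficients alone. At a conformal ultraviolet fixed point with a
single conserved spin-two field, the Ward identity makes $\ell_T$ asymptotic to
a positive multiple of $\Delta\,\Gamma(5-\Delta)/\Gamma(\Delta-1)$, cf.\
\cite[Sec.~3]{KKPZ}. This is positive for $1<\Delta<5$. We allow $\ell_T$ to vary
slowly in order to accommodate asymptotically free theories, where one would
take for $\psi$ a fermion bilinear, with $\Delta=3$.

For a Klein--Gordon field of any mass and curvature coupling one takes the Wick
square for $\psi$. Then Wick's theorem and the Hadamard expansion give
(iii)--(vi), with $\Delta=2$ and $\ell_T\to16$, in Hadamard states whose
normal-ordered two- and four-point functions have bounded derivatives along the
tube. No interacting theory has been constructed in four dimensions, so there
(iii)--(vi) have the status of axioms.

Condition (ii) implies that $\cN$ is achronal. Indeed, if $x\in I^+(x')$ with
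both points on $\cN$, then moving $x$ to a small negative $v$ contradicts
\eqref{causal}. The next proposition shows where (i) comes from. It also shows
that (ii) only restricts causal curves which leave the tube, and so follows from
the hypothesis of \cite{FOP,KO} that the exterior does not affect the causal
structure of the tube.

\begin{Prop}\label{geom}
{\rm (a)} Suppose that, near a null hypersurface $\cN=\{s=0\}$, the metric has
the Gaussian null form
$$g=-2\,du\,ds+s^2F\,du^2+2s\,\omega_A\,du\,dy^A+\gamma_{AB}\,dy^Ady^B$$
on $\bR\times(-s_0,s_0)\times Y$. Let $\gamma$ and $\gamma^{-1}$ be bounded with
all their derivatives, and let $F$, $\omega$, $\pa_u\gamma$ be dominated with
all their derivatives. If the null convergence condition holds on $\cN$, then
{\rm (i)} holds in a thinner tube.

{\rm (b)} Given {\rm (i)} with $v_0$ small, \eqref{causal} holds for all pairs
joined by a future-directed causal curve within $U$.
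\end{Prop}

\begin{proof}
(a) The generators are complete, so Raychaudhuri's equation forces the
expansion, the shear and $\Ric(\pa_u,\pa_u)$ to vanish on $\cN$. Thus
$\pa_u\gamma=0$ there. The function $\Ric(X,X)$ on the null cone has a minimum
at $\pa_u$, whence $\Ric(\pa_u,\pa_A)=0$. On $\cN$ this equation now reads
$\pa_u\omega_A=0$, see \cite{HIW}. Being dominated, $\omega$ vanishes on $\cN$.
The non-zero components of $g^{-1}$ are $g^{us}=-1$, $g^{AB}=\gamma^{AB}$,
$g^{sA}=s\omega^A=O(s^2)$ and
$$g^{ss}=s^2(|\omega|^2-F)=s^2H_2(u,y)+s^3H_3(u,y)+O(s^4).$$
Put $v=s+s^2A_2+s^3A_3$, where
$$A_2=\tfrac12\int_{-\infty}^uH_2\,du',\qquad
A_3=\int_{-\infty}^u\bigl(\tfrac12H_3+A_2H_2\bigr)\,du' .$$
Then $g^{uv}=-\pa_sv$, $g^{vA}=O(s^2)$, and
$g^{vv}=g^{ss}(\pa_sv)^2-2\pa_sv\,\pa_uv+O(s^4)=O(s^4)$. The $A_i$ are bounded
and the $\pa_uA_i$ dominated, with all derivatives. This gives (i).

(b) A future-directed causal vector has frame components $X^u,X^v\ge0$ with
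$\sum(X^A)^2\le2X^uX^v$. By \eqref{frame}, $dv(X)+Cv^4du(X)\ge X^v/2$. Hence
$$|X|\le C\,dt(X),\qquad |dy(X)|^2\le C\,dt(X)\bigl(dv(X)+Cv^4dt(X)\bigr).$$
The first bound integrates to the first inequality in \eqref{causal}. Let
$v_*=|v|+|v'|$. Since $dv/dt\ge-Cv^4$, the curve stays in $|v|\le2v_*$ if
$v_*^3z^t\le c$, and then the second inequality follows by Cauchy--Schwarz. If
$v_*^3z^t>c$, its right hand side exceeds $({\rm diam}\,Y)^2$ for large $C_*$.
\end{proof}

We turn to the consequences of (i)--(vii) needed below.

\begin{Lemma}\label{symbol}
For spacelike $q$, $\widehat R_a$ is smooth and of the form \eqref{ra}. In every
closed cone of spacelike covectors, for $|q|\ge1$ and $\delta>0$,
$$|\pa^\alpha\widehat R_a(q)|\le C|q|^{2\Delta-4-d_a-|\alpha|+\delta}.$$
\end{Lemma}

\begin{proof}
$\widehat R_a$ is the boundary value of a covariant holomorphic function on
$\bR^4+i\,{\rm int}\,\Gamma$. By the Bargmann--Hall--Wightman theorem
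\cite[Ch.~2]{SW}, this function extends to all complex $q$ with
$q^2\notin(-\infty,0]$, covariantly under complex Lorentz transformations. The
stabilizer of such a $q$ fixes only one symmetric traceless tensor of rank
$j_a$, up to a factor. This gives \eqref{ra}. At $q_u=q_v=iQ/\sqrt2$, $q_A=0$ we
have $q^2=Q^2$, so $Q^{j_a}r_a(Q^2)$ is a multiple of a component of
$\int R_a(\xi)\e^{-Q(\xi^u+\xi^v)/\sqrt2}d^4\xi$. Decompose the integral into
dyadic shells in $Q|\xi|$. On the light cone the exponential is at most
$\e^{-cQ|\xi|}$, so \eqref{scal} and temperedness give the bound
$CQ^{2\Delta-4-d_a+\delta}$. Each $Q$-derivative gains a factor $Q^{-1}$ in the
same way.
\end{proof}

For $\mu\ge1$, the {\it $\mu$-scaled} coordinates and normal coordinates are
$$\tilde x=(u,\mu^2v,\mu y),\qquad\tilde\xi=(\xi^u,\mu^2\xi^v,\mu\xi^A).$$
We write $\|\phi\|^\sim_\rho$ for the norm of (iv) taken in the variable
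$\tilde\xi$.

\begin{Lemma}\label{penrose}
The following statements hold uniformly in $\mu$ and in points $x'$ of a
thinner tube with $|v'|\le C\mu^{-1/2}$.

{\rm (a)} Let $x=\exp_{x'}\xi$. On a fixed neighbourhood of $0$, the map
$\tilde\xi\mapsto\tilde z$, its inverse, and the Jacobian
$\jmath=d{\rm vol}(x)/d^4\xi$ have bounded derivatives of all orders.

{\rm (b)} If $\phi$ is supported in $|\tilde\xi|\le\rho\le\min(1,\rho_0)$, then
\begin{align*}
|D_a(\phi)\cdot\langle O_a(x')\rangle|&\le C(\rho/\mu)^{4-2\Delta-\delta}\|\phi\|^\sim_\rho,\\
|D^{(N)}(x',\phi)|&\le C\rho^{4-2\Delta+N-\delta}\mu^{2m}\|\phi\|^\sim_\rho .
\end{align*}
\end{Lemma}

\begin{proof}
In the coordinates $\tilde x$, the metric $\mu^2g$ has the form \eqref{metric}
with coefficients $n,\mu^2h,\mu b,\gamma$. For $|v|\le C\mu^{-1/2}$ these are
bounded with all $\tilde x$-derivatives. The metric $\mu^2g$ has the same
exponential map as $g$, and its frame \eqref{frame} is
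$(E_u,\mu^{-2}E_v,\mu^{-1}E_A)$. This proves (a).

The vector $\tilde\xi/\mu$ is a boost of $\xi$, and this boost changes the
components of a tensor of rank $j_a$ by factors at most $\mu^{j_a}$. Covariance
and \eqref{scal} therefore give the factor
$(\rho/\mu)^{4-2\Delta+d_a-\delta}\mu^{j_a}$, and $d_a\ge j_a$. For the remainder
use $|\xi|\le|\tilde\xi|$ and $\|\phi\|_\rho\le\mu^{2m}\|\phi\|^\sim_\rho$.
\end{proof}

From now on $k\to\infty$ is a large parameter and $\kappa\in(0,1/10)$ is fixed.
We put
\begin{equation}\label{param}
K=k^\kappa,\quad\lambda=k/K,\quad\eta=\lambda^{-2},\quad L=k^{2+\kappa},\quad
\eps=32C_*\eta^4,\quad\tau=v+\eps u .
\end{equation}
Let $Z=\{|u|<L,\ |v|<\eta,\ y\in Y'\}$, with $Y'$ a fixed open set relatively
compact in $Y$. Lemma \ref{penrose} applies on $Z$ for all
$\mu\le\eps^{-1/2}$. A quantity is {\it negligible} if it is $O(k^{-N})$ for
every $N$.

\begin{Lemma}\label{cone}
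On the support of $R$ in $Z\times Z$ one has $z^\tau\ge c\eps z^t\ge0$ and, in the
$\mu$-scaled coordinates with $1\le\mu\le\eps^{-1/2}$,
$$|\tilde z|\le C(z^t+\mu^2z^\tau).$$
\end{Lemma}

\begin{proof}
For $z\ne0$, \eqref{causal} gives
$z^v+\eps z^t\ge\frac12\eps z^t+|z^y|^2/(C_*z^t)$. Hence
$$z^\tau=(1-\eps)z^v+\eps z^t\ge\tfrac12(z^v+\eps z^t)\ge c\bigl(\eps z^t+|z^y|^2/z^t\bigr).$$
Now use $|z^u|\le C_*z^t$, $\mu^2|z^v|\le\mu^2z^\tau+|z^u|$ and
$\mu|z^y|\le z^t+\mu^2|z^y|^2/z^t$.
\end{proof}

The last lemma is a quantitative microlocal spectrum condition. It refers to the
$\lambda$-scaled coordinates. For a covector field $q$ with constant coordinate
components, let $Q$ be the norm of its components in the coordinates
$\tilde x$, and let $\tilde q=(q_u,\lambda^{-2}q_v,\lambda^{-1}q_A)$ be its scaled
frame components. By (iii),
$$\|a\|_q^2=\iint a(x)\overline{a(x')}\,\e^{iq(z)}\,W(x,x')$$
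defines a seminorm on $C_0^\infty(Z)$.

\begin{Lemma}\label{spec}
Let $a\in C_0^\infty(Z)$ be bounded with all $\tilde x$-derivatives, uniformly
in $k$. Then $\|a\|_q\le(k+Q)^C$ for all $q$. If $Q\ge cK$ and
${\rm dist}(\tilde q,\Gamma)\ge cQ$ throughout $Z$, then
$\|a\|_q\le C_NQ^{-N}$ for every $N$.
\end{Lemma}

\begin{proof}
Cut $a$ by a smooth partition of unity into pieces of $\tilde x$-diameter
$\rho$. Their number is polynomial in $k$ and $1/\rho$, so by the triangle
inequality it suffices to estimate one piece. The first assertion follows with
$\rho=(k+Q)^{-1}$ from Lemma \ref{penrose}(b) for $N=0$.

For the second take $\rho=Q^{-3/4}$, and note that $k$ is bounded by a power of
$Q$. For fixed $x'$ the test function is
$\e^{i\tilde q(\tilde\xi)}A(\tilde\xi)$, where $A$ is supported in
$|\tilde\xi|\le C\rho$. The non-linear part of the phase is
$Q\cdot O(|\tilde\xi|^2)$ and $Q\rho^2\le1$, so
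$|\pa^\alpha A|\le C\rho^{-|\alpha|}$. The remainder in \eqref{ope} contributes
at most $C\rho^{4-2\Delta+N-\delta}\lambda^{2m}(Q\rho)^m$. As $m$ is fixed, this
is below any prescribed power of $1/Q$ for large $N$.

Consider one of the finitely many other terms. In the variable $\tilde\xi$,
$W_a$ is tempered with constants polynomial in $\lambda$, and its Fourier
transform is still supported in $\Gamma$. The pairing is the convolution of this
Fourier transform with $\widehat A$, evaluated at $\tilde q$. Now $\widehat A$
and its derivatives decay rapidly on the scale $1/\rho=Q^{3/4}$, whereas
$\tilde q$ has distance at least $cQ$ from $\Gamma$. So the pairing is
$O(Q^{-N})$ for all $N$.
\end{proof}

\subsection{Main result}

\begin{Thm}\label{main}
Assume {\rm (i)--(vii)} with $\Delta<10/3$. Then on every generator of $\cN$,
$$\int_{-\infty}^\infty\langle T_{uu}\rangle(u,0,y)\,du\ \ge\ 0 .$$
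\end{Thm}

\begin{Cor}\label{cor}
Let $(\cM,g)$ obey the null convergence condition. Consider a complete null
geodesic lying in a smooth null hypersurface whose Gaussian null coordinates
satisfy the bounds of Proposition \ref{geom}{\rm (a)}. If {\rm (ii)--(vii)} hold
in the resulting tube with $\Delta<10/3$, then ANEC holds along this geodesic.
\end{Cor}

The corollary is immediate from Proposition \ref{geom}(a). The existence of the
hypersurface is no restriction in a null geodesically complete spacetime obeying
the null convergence condition. There, by Galloway's theorem \cite{Gal}, every
complete achronal null geodesic lies in a smooth, closed, achronal, totally
geodesic null hypersurface.

\begin{proof}[Proof of Theorem \ref{main}]
Choose real functions $\chi_1,\chi_2\in C_0^\infty(-1,1)$ with $\chi_1(0)=1$ and
$\int\chi_2^2=1$, and a real $w\in C_0^\infty(Y')$. Put
$$f(x)=\lambda\,\chi_1(u/L)\,\chi_2(v/\eta)\,w(y),\qquad
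\Phi(x,x')=f(x)f(x')\cos(kz^1).$$
Lemma \ref{spec} applies to $f/\lambda$. We study the second moment
$$\Sigma=-\iint\Phi(x,x')\,(z^\tau)^2\,R(x,x').$$
Call a quantity {\it small} if it is $O(k^{2\Delta-10-\theta})$ for some
$\theta>0$. Slow variation implies that small quantities are $o(r_T(k^2))$.
Step 1 shows that $\Sigma$ is non-negative up to a small error. Steps 2--5
compute the limit of $\Sigma/r_T(k^2)$.

\medskip\noindent{\it 1) The sign of $\Sigma$.}
Choose a real even $p\in C_0^\infty(-1,1)$ with $\widehat p\ge0$ and
$\widehat p(\nu)=1+O(\nu^4)$. The convolution square of a suitable even function
with integral 1 and vanishing second moment will do. Let $\Lambda=K/\eps$, and
let $G$ be the convolution of $s|s|$ with $\Lambda p(\Lambda s)$. Then
\begin{equation}\label{G}
G(s)=s^2+\Lambda^{-2}G_1(\Lambda s)
=\frac4\pi\int_0^\infty\bigl(\nu s-\widehat p(\nu/\Lambda)\sin\nu s\bigr)\frac{d\nu}{\nu^3},
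\end{equation}
where $G_1$ is a fixed smooth function vanishing on $[1,\infty)$. The integral
converges locally uniformly with all $s$-derivatives. Put
$$S(\nu)=\iint\Phi\,\e^{i\nu z^\tau}W=\frac12\sum_\pm\|f\|^2_{\nu\,d\tau\pm k\,dy^1}\ \ge0 .$$
Since $\Phi$ is symmetric, (iii) gives
$$I(\nu):=\iint\Phi\,\sin(\nu z^\tau)\,R=\tfrac12\bigl(S(\nu)-S(-\nu)\bigr).$$

On $Z$ the $\lambda$-scaled frame components of $\nu\,d\tau\pm k\,dy^1$ are
$$(0,\ \nu\lambda^{-2},\ \pm K\sigma_{A1})+o(|\nu|\lambda^{-2}),$$
because $\lambda b$, $\lambda^2h$ and $\lambda^2\eps$ tend to zero there. The cone
$\Gamma$ meets $\{q_u=0,\ q_v\le0\}$ only at the origin. So for all $\nu\le1$ the
second part of Lemma \ref{spec} applies, and $S(\nu)$ is negligible, uniformly
in $\nu\le1$. The same holds for its first three derivatives on $[-1,1]$. To see
this, expand $(\tau-\tau')^i$, use Cauchy--Schwarz, and apply the lemma to the
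functions $\tau^if/\lambda$; note that $|\tau|\le1$ on $Z$.

By \eqref{G},
$$\iint\Phi\,G(z^\tau)\,R=\frac4\pi\int_0^\infty
\bigl(\nu I'(0)-\widehat p(\nu/\Lambda)I(\nu)\bigr)\frac{d\nu}{\nu^3}.$$
The function $I$ is odd, so the integral over $(0,1)$ is negligible by Taylor's
formula. For $\nu\ge1$ we use $\widehat p\ge0$ and
$-I(\nu)\le\frac12S(-\nu)$. Thus the left hand side is bounded above by a
negligible quantity, and
\begin{equation}\label{sign}
\Sigma\ \ge\ \Lambda^{-2}\iint\Phi\,G_1(\Lambda z^\tau)\,R\ -\ \text{negligible}.
\end{equation}

To estimate the integral in \eqref{sign} we use the scaling
$\mu=\eps^{-1/2}$. By Lemma \ref{cone}, on the support of the integrand
$0\le z^\tau\le\eps/K$, and hence $|\tilde z|\le Cz^\tau/\eps\le C/K$. We may
therefore insert a smooth cutoff in $\tilde z$ at a radius of order $1/K$. We have
$\Lambda z^\tau=K(\tilde z^v+\tilde z^u)$, and also $k\le\mu$ and
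$\lambda\le\mu$. So for fixed $x'$ the resulting test function, without the
factor $f(x')$, has norm $O(\lambda)$ in Lemma \ref{penrose}(b), with $\rho$ of
order $1/K$. For large $N$ the remainder can be ignored, and
$\int|f|\,d{\rm vol}=O(L/\lambda)$. Hence the first term on the right of
\eqref{sign} is
\begin{equation}\label{arc}
O\bigl(\Lambda^{-2}L\,(K\eps^{-1/2})^{2\Delta-4+\delta}\bigr).
\end{equation}
As $\kappa,\delta\to0$, the exponent of $k$ in \eqref{arc} tends to
$8\Delta-30$. This is less than $2\Delta-10$ because $\Delta<10/3$. We fix
$\kappa$ so small that \eqref{arc} is small for sufficiently small $\delta$. Then
\begin{equation}\label{pos}
\liminf_{k\to\infty}\ \Sigma/r_T(k^2)\ \ge\ 0 .
\end{equation}

\medskip\noindent{\it 2) Only short distances contribute to $\Sigma$.}
From here on the scaling is $\mu=\lambda$. Let $\rho=K^{-3/4}$ and
$\zeta=\zeta_0(\tilde z/\rho)$, where $\zeta_0\in C_0^\infty(\bR^4)$ is real and
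equals 1 near 0. By Lemma \ref{cone}, the linear function
$z^t+\lambda^2z^\tau$ of $\tilde z$ is at least $c|\tilde z|$ on the support of
$R(x,x')$, and at most $-c|\tilde z|$ on the support of $R(x',x)$. With a
suitable smooth step function $\vartheta$, (iii) therefore gives
$$(1-\zeta)R=i(1-\zeta)\,\vartheta\Bigl(\frac{z^t+\lambda^2z^\tau}{\rho}\Bigr)
\bigl(W(x,x')-W(x',x)\bigr)\quad\text{on }Z\times Z .$$
The factor $(1-\zeta)\vartheta\cdot(z^\tau)^2$ depends on $\tilde z$ alone. Cut it
off smoothly at $|\tilde z|\sim k^3$, which is beyond the diameter of $Z$. Its
Fourier transform is then bounded by $C_Nk^C(1+\rho|q'|)^{-N}$ for all $N$. The
contribution of $(1-\zeta)R$ to $\Sigma$ is an integral of this transform
against the quantities $\|f\|_q^2$, where $q$ has $\tilde x$-components
$\pm q'\pm K\,d\tilde y^1$. For $|q'|\le cK$ these are negligible, by the second
part of Lemma \ref{spec}. For $|q'|>cK$ they are polynomially bounded, while
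$\rho|q'|\ge c|q'|^{1/4}$. So the whole contribution is negligible.

\medskip\noindent{\it 3) Expansion of the short-distance part.}
At the point $x'$, the covector $q=k\,dy^1$ has frame components $q_u=q_v=0$,
$q_A=k\sigma_{A1}$. The remaining part of $\Sigma$ is the real part of
$$-\int d{\rm vol}(x')\,f(x')\int d^4\xi\;R(\exp_{x'}\xi,x')\,\e^{iq(\xi)}A(\xi)\,\zeta,$$
where
$$A(\xi)=(z^\tau)^2f(x'+z)\,\jmath\;\e^{i(kz^1-q(\xi))}.$$
We make three replacements. The $x'$-integration costs only a fixed power of
$k$, so all three errors will be small if the orders $N,N'$ are large enough.

First, replace $R$ by the finite sum in \eqref{ope}. The error is controlled by
Lemma \ref{penrose}(b), since $\rho$ is a negative power of $k$ and $m$ is fixed.

Second, replace $A$ by its Taylor polynomial of degree $N'$. We have
$kz^1-q(\xi)=K\cdot O(|\tilde\xi|^2)$. So, up to a fixed power of $\lambda$, $A$ is
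uniformly smooth in the variable $K^{1/2}\tilde\xi$. This variable is
$O(K^{-1/4})$ on the support of $\zeta$. The Taylor remainder thus gains a factor
$K^{-N'/4}$ in Lemma \ref{penrose}(b).

Third, omit $\zeta$. By Lemma \ref{symbol} and boost covariance, the Fourier
transform of $\xi^\alpha R_a$ in the variable $\tilde\xi$ has derivatives of
order $i$ bounded by $C_ik^CK^{-i}$ on a ball of radius $cK$ about $\tilde q$.
Globally it is tempered, with constants polynomial in $k$. Multiplication by
$\zeta$ convolves it with a rapidly decaying kernel of width $K^{3/4}$, integral
1 and vanishing higher moments. The resulting change at $\tilde q$ is negligible.

Up to a small error, $\Sigma$ is now a finite sum. Each summand is the integral
of $f$ times a Taylor coefficient of $A$ times
$(-i\pa_q)^\alpha\widehat R_a(q)\cdot\langle O_a\rangle$. To describe the
summands, assign a dimension and a weight to the objects which occur:
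$$
\begin{array}{c|ccccccc}
 &\pa_u&\pa_v&\pa_A&n,\gamma&b&h,\eps&\langle B_I\rangle\\ \hline
\dim&1&1&1&0&0&0&\dim B\\
\wt&1&-1&0&0&1&2&\text{weight of }B_I
\end{array}
$$
Both are additive in products, and the {\it twist} is $\tw=\dim-\wt$. A derivative
$\pa^\beta$ adds $2\beta_v+\beta_y$ to the twist, where $\beta_y$ is the number
of $y$-derivatives. A {\it monomial} $M$ is a product of {\it factors} of the
following kinds: $\eps$; derivatives of $h$ or $b$ of order $\ge0$; derivatives
of $n$ or $\gamma$ of order $\ge1$; and at most one derivative of a component
$\langle B_I\rangle$, of order $\ge0$.

The Taylor coefficients of the exponential map and of $\jmath$, and the frame
components of $\langle O_a\rangle$, are sums of monomials with coefficients that
are smooth functions of $n,\gamma$. They are homogeneous in weight and in
dimension. This is because their construction commutes with the rescalings
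$(u,v)\mapsto(u/c,cv)$ and $(x,g)\mapsto(cx,c^2g)$, which preserve the form of
\eqref{metric} and \eqref{frame}. Hence the coefficient of $\xi^\alpha$ in $A$ is
a combination of expressions $k^iM_0\,\pa^\beta f$ with
$$\dim M_0+i+|\beta|=|\alpha|-2,\qquad
\wt M_0+\beta_u-\beta_v+\alpha_v-\alpha_u=2 .$$
The covector $q$ is invariant under boosts in the $(E_u,E_v)$-plane. So
$\pa^\alpha_q\widehat R_a(q)$ pairs only with those components of $O_a$ which
have weight $\alpha_v-\alpha_u$. Together with Lemma \ref{symbol}, this shows
that $\Sigma$ is, up to a small error, a finite sum of terms
\begin{equation}\label{term}
\int d^4x\;F_k(n,\gamma)\,M\,f\,\pa^\beta f,\qquad \wt M+\beta_u-\beta_v=2 ,
\end{equation}
where $F_k$ and its derivatives with respect to $n,\gamma$ are
$O(k^{2\Delta-6-\dim M-|\beta|+\delta})$.

\medskip\noindent{\it 4) All terms but the critical ones are small.}
There are finitely many terms, so $\delta$ may be chosen after them, as close to
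zero as we like. We have $f\pa^\beta f=O(\lambda^{2+2\beta_v}L^{-\beta_u})$, and
$\dim M+|\beta|=\tw M+2+2\beta_v+\beta_y$ by the weight condition. Hence
\eqref{term}, divided by $k^{2\Delta-10}$, is bounded by
\begin{equation}\label{size}
C\,k^{2-\tw M+\delta}\;k^{-\beta_y}K^{-2\beta_v}L^{-\beta_u}
\int_{-L}^L\ \sup_{|v|\le\eta,\,y\in Y'}|M|\ du .
\end{equation}
All factors other than $\eps$ and the derivatives of $h,b$ are bounded and have
$\tw\ge0$. Those of them which have positive weight are dominated, by (i) and
(vii).

{\it (a) Terms containing $\eps$, $h$ or $b$.} On $Z$, the quantity
$k^{-\tw X}|X|$ is $O(k\eta^2)$ if $X$ is a derivative of $b$, and $O(k^2\eta^4)$
if $X$ is $\eps$ or a derivative of $h$. This follows from the orders of
vanishing in (i) and from $k^{-2}\le\eta$. If $X$ contains $\pa_u$, the bounds
hold with a dominated function as an additional factor. If $M$ contains $\eps$,
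or $h$, or two factors of type $b$, then \eqref{size} is
$$O(k^{4+\delta}\eta^4L)=O(k^{-2+9\kappa+\delta}).$$
Otherwise $M$ has exactly one factor of type $b$. Then either $\beta_u\ge1$, or
$\wt M\ge2$. In the latter case that factor contains $\pa_u$ or some other factor
has positive weight. In every case \eqref{size} is
$O(k^{3+\delta}\eta^2)=O(k^{-1+4\kappa+\delta})$. So these terms are small, and
from now on $M$ is free of $\eps,h,b$.

{\it (b) Terms with $\beta_u\ge1$.} If $\beta_u=1$, then $\wt M\ge1$ and $M$ is
dominated. If $\beta_u\ge2$, the integral in \eqref{size} is $O(L)$. Either way
\eqref{size} is $O(k^{2+\delta}/L)=O(k^{\delta-\kappa})$, and the term is small.

{\it (c) Terms with $\beta_u=0$.} Now $\wt M\ge2$, so $M$ is dominated, and the
term is small if $\tw M>2$. Assume $\tw M\le2$. We sort the factors into three
classes.
\begin{itemize}
\item {\it Passive} factors are pure $y$-derivatives of $n,\gamma$. They have
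weight 0.
\item {\it Tangential} factors are derivatives of $n,\gamma$ containing $\pa_u$
but not $\pa_v$. They vanish on $\cN$, so on $Z$ they are $O(\eta)$ times a
dominated function.
\item {\it Principal} factors are derivatives of $n,\gamma$ containing $\pa_v$,
which have $\tw\ge2$, and field factors, which have $\tw\ge1$ by (v).
\end{itemize}
Since $\tw M\le2$, there is at most one principal factor. If $M$ has a principal
and a tangential factor, \eqref{size} is $O(k^{1+\delta}\eta)$. If it has two
tangential factors, \eqref{size} is $O(k^{2+\delta}\eta^2)$. Such terms are small.
We are left with $M=XP$, where $P$ is a product of passive factors and $X$ is a
single tangential or principal factor of weight at least 2.

Suppose that $X=\pa_uX_1$. Then $X_1$ has positive weight and belongs to the same
class as $X$. Integrate by parts in $u$. If the derivative falls on
$f\pa^\beta f$, we obtain a term that is small as in (b). If it falls on
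$F_k(n,\gamma)P$, it produces a tangential factor besides $X_1$, and we have just
seen that such terms are small.

If $X$ contains no $\pa_u$, it is a derivative of a component
$\langle B_I\rangle$ of weight at least 2. By (v), $\tw\langle B_I\rangle\ge2$.
Thus $M=\langle B_I\rangle$ and $\tw M=2$. By \eqref{size} the term is small
unless $\beta=0$, in which case $\wt M=2$ and $\dim B=4$.

\medskip\noindent{\it 5) The critical terms.}
A monomial of this last kind contains no derivative of the metric. It can arise
only from a critical $O_a$, together with the part $f\cdot(\xi^v)^2$ of the
lowest Taylor coefficient of $A$. At $q_u=0$ the square $q^2=k^2\gamma^{11}$ does
not depend on $q_v$, and $\pa q^\sharp/\pa q_v=-E_u$. So \eqref{ra} gives
$$-\int d^4\xi\,(\xi^v)^2\e^{iq(\xi)}R_a(\xi)\cdot O
=\pa_{q_v}^2\bigl[r_a(q^2)O(q^\sharp,q^\sharp)\bigr]=2r_a(k^2\gamma^{11})\,O(E_u,E_u).$$
Here $O(E_u,E_u)=n^2O_{uu}$, apart from terms already treated in (a). Therefore
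$$\Sigma=2\sum_{a\ {\rm critical}}\int d{\rm vol}\;f^2n^2\,r_a(k^2\gamma^{11})\,
\langle(O_a)_{uu}\rangle\ +\ \text{small}.$$
Divide by $r_T(k^2)$ and let $k\to\infty$. The limit in the definition of slow
variation is locally uniform in $c$. Hence (vi), (vii) and dominated convergence
give
$$\lim_{k\to\infty}\frac{\Sigma}{r_T(k^2)}
=2\int d^2y\,\sqrt{\det\gamma_{AB}}\;(\gamma^{11})^{\Delta-5}\,w(y)^2
\int_{-\infty}^\infty\langle T_{uu}\rangle(u,0,y)\,du .$$
We have used that on $\cN$ one has $n=1$, $\pa_u\gamma=0$ and $g_{uu}=0$, so that
the trace of $T_{\mu\nu}$ plays no role. By \eqref{pos} the limit is
non-negative. The inner integral is continuous in $y$, and $Y'$ and $w$ are
arbitrary. This proves the theorem.
\end{proof}

\section{A result for flat tubes in any dimension}

If the tube is flat, the restriction to four dimensions can be dropped and the
range of $\Delta$ grows. Let $d\ge3$ and $U=\bR\times(-v_0,v_0)\times Y$, with $Y$
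a ball in $\bR^{d-2}$. We adapt (iii)--(vii) as follows. In \eqref{scal},
$4-2\Delta$ becomes $d-2\Delta$. In (v) we require $\dim B\ge j(B)$, and
$\dim B\ge j(B)+d-2$ if $j(B)\ge2$. Critical fields have rank 2 and dimension $d$,
and $r_T(Q^2)=Q^{2\Delta-2d-2}\ell_T(Q)$.

\begin{Thm}\label{flat}
Let $g=-2\,du\,dv+|dy|^2$ on $U$. Suppose that points $x,x'\in U$ with
$x\in J^+(x')$ are always so related in the flat metric as well. Assume
{\rm (iii)--(vii)}, adapted as above, with $\Delta<d/2+2$. Then
$\int\langle T_{uu}\rangle\,du\ge0$ on every line $v={\rm const}$, $y={\rm const}$
in $U$.
\end{Thm}

\begin{proof}
By a translation it suffices to treat $v=0$. Keep $K,\lambda,\eta$ as in
\eqref{param}, but take $L=k^{d-2+\kappa}$ and $\eps=k^{-N_0}$ with $N_0$ large.
``Small'' now means $O(k^{2\Delta-2d-2-\theta})$. Since $h=b=0$, Lemma
\ref{penrose} holds for all $\mu$ without a restriction on $v'$. Lemma \ref{cone}
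holds for every $\eps\in(0,1)$, because causally related pairs have $z^u,z^v\ge0$
and $|z^y|^2\le2z^uz^v$. Lemmas \ref{symbol}, \ref{penrose} and \ref{spec} are
otherwise unchanged, with $d$ in place of 4.

In Step 1, \eqref{arc} becomes
$$\Lambda^{-2}L\,(K\eps^{-1/2})^{2\Delta-d+\delta}\le k^C\eps^{\,2+d/2-\Delta-\delta/2},$$
with $C$ independent of $N_0$. This is small for large $N_0$, since
$\Delta<d/2+2$. Steps 2 and 3 are unchanged, with the cutoff radius $k^d$ in place
of $k^3$. In \eqref{size} the first factor becomes $k^{d-2-\tw M+\delta}$. The
functions $F_k$ are now constants, and each monomial is a power of $\eps$ times at
most one field factor.

Terms containing $\eps$ are small for large $N_0$. Terms with $\beta_u\ge1$ are
small as in (b), since $k^{d-2+\delta}/L=k^{\delta-\kappa}$. In the other terms
$M$ is a field factor of weight at least 2. If it contains $\pa_u$, an integration
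by parts leads back to the case $\beta_u=1$. If not, then $\tw M\ge d-2$, and the
term is small unless $\tw M=d-2$ and $\beta=0$. These are the critical terms, and
Step 5 applies.
\end{proof}

The spacetime outside the tube may be curved or have boundaries, as for a ray
passing through a hole in a Casimir plate. Theorem \ref{flat} is thus a
counterpart, for general theories, of the free-field result of \cite{FOP}. It
applies in particular to Minkowski spacetime, and the state need not lie in the
vacuum sector.

\section{Concluding remarks}

The results give an answer to the question raised in \cite{Verch} about the
relation between ANEC and local conditions on states. A short-distance expansion
with positive-frequency coefficients, holding uniformly along the tube, implies
the global inequality \eqref{anec} for states that decay along it. The only
global causal input is (ii). It is needed to give the time ordering in $R$ the
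same sign as $z^\tau$.

The term in \eqref{term} which forces us to take $L\gg k^2$ comes from the
identity operator, and is proportional to $k^2\int(\pa_uf)^2$ relative to
$\int f^2\langle T_{uu}\rangle$. It has the form of the lower bound in the smeared
null energy condition \cite{FK}, with $k$ in the role of the ultraviolet cutoff.
It would be interesting to know whether a local inequality of that kind can be
extracted from the sum rule at finite $k$.

Several cases are not covered. The operator product expansion is assumed and not
derived, and the theory has to contain a scalar field of sufficiently low
dimension. The decay in (i) excludes the horizons of stationary black holes and of
de Sitter spacetime, where neighbouring light rays move away from the horizon too
quickly. Finally, the metric is a fixed background throughout, so the
self-consistent form of the conjecture in \cite{GO} is not addressed.

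\end{document}
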